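\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Rs}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A signature form of Fay's identity and\\ the singularities of algebro-geometric solutions}
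\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fay's identity evaluates the determinant of a matrix of Szeg\H{o} kernels. On a real Riemann surface we compute the signature of this matrix. A degeneration of the formula counts the real poles of the potential in Kalla's degenerate Fay identity: on every interval $I$ their number is $\nu|I|$ up to an error of at most the genus, where $\nu$ is a normal derivative of a harmonic measure. We deduce necessary and sufficient conditions for a single theta-functional solution of the multi-component nonlinear Schr\"odinger equation, of any signature, to be real and smooth, and we bound its amplitude in the focusing case. We also decide the smoothness of a single solution of the Davey-Stewartson equations DS1$^{\pm}$ and DS2$^{+}$, and show that the analogous statement fails for DS2$^{-}$.
\end{abstract}

\tableofcontents

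\section{Introduction}

The trisecant identity of Fay \cite{Fay} can be read as the evaluation of a determinant. Let $\Theta$ be the theta function and $E$ the prime form of a compact Riemann surface $\Rs$ of genus $g>0$. Then
\begin{equation}
\det\big(S_{\z}(p_j,q_l)\big)_{j,l=1}^{r}=C\,\frac{\Theta(\z+\sum_j\int_{q_j}^{p_j})}{\Theta(\z)},
\qquad
S_{\z}(p,q)=\frac{\Theta(\z+\int_q^p)}{\Theta(\z)\,E(p,q)},
\label{Fay}
\end{equation}
where $C$ does not depend on $\z\in\C^g$ and $\int_q^p$ is the Abel map. Mumford \cite{Mum} obtained solutions of integrable equations by letting points coalesce in this identity. Kalla \cite{Ka} found a degeneration which says that a quotient of theta functions, multiplied by an exponential, solves
\begin{equation}
\ii\,\psi_t+\psi_{xx}+2u\,\psi=0,\qquad u=\partial_x^2\ln\Theta(\z+\ii\V_a x+\ii\W_a t)+\mathrm{const}.
\label{lin}
\end{equation}
Here $\V_a,\W_a$ are vectors attached to a point $a\in\Rs$. From this she derived solutions of the Davey-Stewartson equations (DS) and of the multi-component nonlinear Schr\"odinger equation (n-NLS). The next order of degeneration was worked out by Klein and Pillet \cite{KP}; see \cite{Ta} for such identities in the setting of hierarchies. All these identities are holomorphic, and they do not tell where a real solution is singular. We prove a refinement which does.

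Our first main result concerns a surface with an anti-holomorphic involution $\tau$ fixing $a$. Let $\z$ lie on one of the real tori $T$ of the Jacobian for which the matrix $(\ii S_{\z}(p_j,\tau p_l))$ is Hermitian in suitable frames. Such a torus determines an orientation of the real ovals. Let $h$ be the harmonic function on the complement of the ovals which equals $1$ on their left banks and $-1$ on their right banks. We show in Theorem \ref{thm:sign} that the signature of the matrix is
\begin{equation}
\sgn\big(\ii S_{\z}(p_j,\tau p_l)\big)=\sum_j h(p_j)+\chi\Big(\z+\sum_j\int_{\tau p_j}^{p_j}\Big)-\chi(\z),
\label{sign intro}
\end{equation}
where $\chi$ is a function on $T$ with oscillation at most $2g$. Degenerating at $a$, we find that the number $N(\z,I)$ of poles of $u$ in a real interval $I$, counted with natural weights, satisfies
\begin{equation}
\big|\,N(\z,I)-\nu\,|I|\,\big|\le g,\qquad \nu=-\tfrac14\,\partial_n h(a),
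\label{count intro}
\end{equation}
where $\partial_n$ is the normal derivative into the left bank. This holds for every $\z\in T$, every interval and every time. The constant $g$ is optimal.

The real tori which miss the theta divisor are known from the work of Fay \cite{Fay}, Dubrovin and Natanzon \cite{DN}, and Vinnikov \cite{Vin}. In \cite{DN} they are used to describe the smooth real theta-functional solutions of the Kadomtsev-Petviashvili equations. From these results Kalla obtained sufficient conditions for smoothness, and proved their necessity under the hypothesis that \emph{all} solutions attached to a torus are smooth \cite[Propositions 3.1 and 3.2]{Ka}. A single solution sees only one orbit, which may be far from dense, as happens for periodic solutions. We remove this hypothesis. The closest predecessor of (\ref{count intro}) is the work of Grinevich and Novikov \cite{GN1,GN2,GN3}. For periodic finite-gap Schr\"odinger operators they identified the weighted number of real poles on a period with the number of negative squares of an indefinite scalar product. The quasi-periodic case is explicitly left aside in \cite{GN1}. Signatures of Bezout matrices on dividing surfaces were used for a different counting problem in \cite{SV}.

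Our second main result is about the equations
\begin{equation}
\ii\,\psi_t+\tfrac12(\psi_{\xi\xi}+\psi_{\eta\eta})+2\phi\,\psi=0,\qquad
\phi_{\xi\eta}+\tfrac{\rho}{2}\,(\partial_\xi^2+\partial_\eta^2)|\psi|^2=0,\qquad \rho=\pm1,
\label{DS}
\end{equation}
called DS1$^\rho$ when $\xi,\eta$ are real and DS2$^\rho$ when $\eta=\bar\xi$. We consider the solutions built on real surfaces in \cite{Mal,Ka}. For DS1$^\pm$ and DS2$^+$ each of them obeys a dichotomy (Theorems \ref{thm:DS1} and \ref{thm:DS2}). Either the known sufficient conditions hold, and the solution is smooth and bounded, or at every time its singularities meet every sufficiently large disc. For DS2$^-$ this is false. Almost every solution on a non-hyperelliptic surface is smooth, even if other solutions on the same torus are singular.

Our third main result is about the n-NLS$^s$ equation
\begin{equation}
\ii\,\partial_t\psi_j+\partial_x^2\psi_j+2\Big(\sum_{l=1}^n s_l|\psi_l|^2\Big)\psi_j=0,\qquad s_l=\pm1,\quad j=1,\dots,n.
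\label{nNLS}
\end{equation}
Theta-functional solutions were given in \cite{EEI} for $s=(1,1)$ and in \cite{Ka} for all $n$. We start from the complex solutions of \cite[Theorem 4.1]{Ka}, with no real structure assumed. Theorem \ref{thm:NLS} determines exactly which of them solve (\ref{nNLS}), for which $s$, and which are smooth. In particular, a solution which is regular on one sufficiently long interval at one time is smooth and bounded on $\R^2$. In the focusing case we also prove (Theorem \ref{thm:amp}) that
\[
\Big(\sum_j|\psi_j|^2\Big)^{1/2}\le\sum\im\lambda_b ,
\]
where $\lambda_b$ runs over the branch points, here assumed simple, in the upper half of the spectral plane. For $n=1$ this is the sharp bound of Bertola and Tovbis \cite{BT} and Wright \cite{Wr}.

Section 2 recalls the known identities and proves (\ref{sign intro}) and (\ref{count intro}). Sections 3 and 4 treat DS and n-NLS. The standard facts on line bundles over real surfaces which we use are collected in Appendix A.

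\section{A signature form of Fay's identity}

\subsection{Theta functions and line bundles}

We keep the normalizations of \cite{Ka}. Thus $\int_{\mathcal A_l}\omega_j=2\pi\ii\,\delta_{jl}$, the matrix of $\mathcal B$-periods is $\B$, and
\[
\Theta(\z)=\sum_{\mathbf m\in\Z^g}\exp\{\tfrac12\langle\B\mathbf m,\mathbf m\rangle+\langle\mathbf m,\z\rangle\}.
\]
If $k$ is a local parameter at $a$, we write $\omega=(\V_a+\W_a k+\dots)\,\ud k$.

Let $L_{\z}$ be the line bundle of degree $g-1$ whose sections transform like $p\mapsto\Theta(\z+\int_q^p)/E(p,q)$. We identify the point $\z$ of the Jacobian with the class of $L_{\z}$. Put $L^*=K\otimes L^{-1}$, where $K$ is the canonical bundle. Then
\[
L_{\z}^*=L_{-\z},\qquad L_{\z}(q-p)=L_{\z+\int_q^p}.
\]
By Riemann's singularity theorem, the multiplicity $m(\z)$ of the theta divisor $(\Theta)$ at $\z$ equals $h^0(L_{\z})=h^0(L_{\z}^*)$.

For $L=L_{\z}\notin(\Theta)$ we write $S_L$ for the Szeg\H{o} kernel in (\ref{Fay}). It is the unique meromorphic section of $L\boxtimes L^*$ whose only pole is a simple pole of residue $1$ on the diagonal. For distinct points $q_1,\dots,q_r$, the sections $S_L(\cdot,q_l)$ form a basis of $H^0(L(q_1+\dots+q_r))$.

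\subsection{Fay's identity and known degenerations}

Nothing in this subsection is new. We include short proofs in order to fix the signs.

Let $P=(p_j)$ and $Q=(q_l)$ be $r$-tuples consisting of $2r$ distinct points, and let $S_L(P,Q)$ be the matrix $(S_L(p_j,q_l))$. The basis just described shows that
\begin{equation}
\dim\ker S_L(P,Q)=h^0(L(Q-P)).
\label{ker}
\end{equation}
If this number is zero, then
\begin{equation}
S_{L(Q-P)}(p,q)=S_L(p,q)-S_L(p,Q)\,S_L(P,Q)^{-1}S_L(P,q).
\label{schur}
\end{equation}
Indeed, as a function of $p$ the right side vanishes on $P$, and its only poles are simple ones on $Q$ and the required one at $q$. This is Fay's identity written as a Schur complement.

Fix $a$ and $k$, and put $G=\exp\{-\ii x/k-\ii t/k^2\}$. Let $L_{x,t}$ be the bundle which coincides with $L$ away from $a$ and has the frame $Ge$ near $a$, where $e$ is a frame of $L$. The normalized differentials $\Omega_1,\Omega_2$ with principal parts $\ud(k^{-1}),\ud(k^{-2})$ have $\mathcal B$-periods $-\V_a,-\W_a$. Hence for $L=L_{\z}$ we have $L_{x,t}\cong L_{\z+\ii\V_ax+\ii\W_at}$, and its kernel is
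\begin{equation}
S(p,q)=S_{\z+\ii\V_ax+\ii\W_at}(p,q)\,\exp\Big\{-\ii\int_q^p(x\,\Omega_1+t\,\Omega_2)\Big\}.
\label{dress}
\end{equation}
Put $e^*=\ud k/e$. Near $(a,a)$ we can write
\[
S(p,q)=\frac{G(p)}{G(q)}\Big(\frac1{k(p)-k(q)}+\Xi(k(p),k(q))\Big)e(p)\,e^*(q)
\]
with $\Xi$ holomorphic. Setting one argument equal to $a$ gives the Baker-Akhiezer sections
\[
\Psi=G\,\big(k^{-1}+\Xi(k,0)\big)\,e,\qquad \Psi^*=G^{-1}\big(k^{-1}-\Xi(0,k)\big)\,e^*,
\]
which span $H^0(L_{x,t}(a))$ and $H^0((L_{x,t})^*(a))$. The sections $\partial_xS(\cdot,q)$ and $\ii\Psi_t+\Psi_{xx}$ lie in the first of these spaces, and $-\ii\Psi^*_t+\Psi^*_{xx}$ lies in the second. Comparing leading terms at $a$, we get
\begin{gather}
\partial_xS(p,q)=\ii\,\Psi(p)\Psi^*(q),\label{GO}\\
\ii\Psi_t+\Psi_{xx}+2u\Psi=0,\qquad -\ii\Psi^*_t+\Psi^*_{xx}+2u\Psi^*=0,\label{schr}
\end{gather}
where $u=\ii\,\partial_x\Xi(0,0)$. By (\ref{dress}), $u$ has the form (\ref{lin}). Formula (\ref{GO}) goes back to Fay \cite{Fay}, and in this form to Grinevich and Orlov \cite{GOr}. The first equation in (\ref{schr}), evaluated at a point $b\ne a$, is Kalla's identity \cite[Theorem 2.1]{Ka}. On the diagonal, (\ref{GO}) gives
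\begin{equation}
\Psi\Psi^*=\big(k^{-2}-u+O(k)\big)\,\ud k .
\label{diag}
\end{equation}

The next fact is also well known; compare \cite{SW}.

\begin{lemma}\label{lem:line}
For every $\z$, the function $x\mapsto\Theta(\z+\ii\V_ax)$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise, on a small disc where $h^0(L_{x,0})$ is constant, there are nonzero holomorphic sections $s_x$ of $L_{x,0}$ depending holomorphically on $x$. On a smaller disc the order of $G^{-1}s_x$ at $a$ is constant. Each $x$-derivative of $s_x$ lowers this order by exactly one and creates no pole elsewhere. The product of a suitable derivative with a nonzero holomorphic section of $(L_{x,0})^*$ is then a differential whose only pole is simple. This contradicts the residue theorem.
\end{proof}

\subsection{The signature identity and its degeneration}

Let $\tau$ be an anti-holomorphic involution of $\Rs$. For a function or a differential $\alpha$ put $\alpha^\dagger=\overline{\tau^*\alpha}$. In this subsection and the next, $\tau a=a$ and $k^\dagger=k$.

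We call a bundle $L$ of degree $g-1$ \emph{Hermitian} if $\overline{\tau^*L}\cong L^*$. The Hermitian classes form finitely many real $g$-dimensional tori, to which $\ii\V_a$ and $\ii\W_a$ are tangent. We fix one of them, $T$. The following notions are justified in Appendix A.2.

A Hermitian bundle has an antilinear isomorphism $s\mapsto s^\dagger$ onto $L^*$, covering $\tau$, such that $(s_1s_2^\dagger)^\dagger=s_2s_1^\dagger$. If $e$ is a frame at a real point, then $ee^\dagger$ is a nonzero real covector whose sign does not depend on $e$. This orients the real ovals. We choose the sign of $\dagger$ so that $\ud k$ is positive at $a$, and denote by $\Gamma$ the union of the ovals with this orientation. It depends only on $T$ and $k$. The \emph{left bank} of $\Gamma$ is the side where $\im\zeta>0$, for a real local parameter $\zeta$ increasing along $\Gamma$.

Let $h$ be the harmonic function on $\Rs\setminus\Gamma$ with boundary values $1$ on the left bank and $-1$ on the right bank. Put
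\begin{equation}
\nu=-\frac14\,\frac{\partial h}{\partial y}\Big|_{k=\ii y,\ y=+0}.
\label{nu}
\end{equation}

A tuple $P=(p_1,\dots,p_r)$ is \emph{admissible} if the $2r$ points $p_j,\tau p_j$ are distinct. For $L\in T$, the bundle $L^P=L(\tau P-P)$ lies in $T$ and inherits the map $\dagger$ from $L$. If $L\notin(\Theta)$ and $e_j$ are frames of $L$ at $p_j$, the formula
\[
\ii\,S_L(p_j,\tau p_l)=H_{jl}\;e_j\otimes e_l^\dagger
\]
defines a Hermitian matrix $H_L(P)$. Its signature, the number of positive eigenvalues minus the number of negative ones, does not depend on the frames.

\begin{theorem}\label{thm:sign}
There is a function $\chi:T\to\R$, continuous outside $(\Theta)$ and satisfying $\sup\chi-\inf\chi\le 2g$, with the following properties.
\begin{enumerate}
\item For every $L\in T\setminus(\Theta)$ and every admissible $P$,
\begin{equation}
\sgn H_L(P)=\sum_{j=1}^r h(p_j)+\chi(L^P)-\chi(L).
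\label{sign}
\end{equation}
\item For every $\z\in T$ and all real $x_1<x_2$,
\begin{equation}
\sideset{}{'}\sum_{x_1\le x\le x_2}m(\z+\ii\V_ax)=\nu\,(x_2-x_1)-\tfrac12\big(\chi(\z+\ii\V_ax_2)-\chi(\z+\ii\V_ax_1)\big),
\label{count}
\end{equation}
where the prime means that the end points have weight $\frac12$.
\end{enumerate}
\end{theorem}

The proof begins with a lemma. The function $\sigma$ in it is a finite-dimensional spectral flow, and $\chi$ will play the role of the eta invariant of \cite{APS}. Let $\widetilde T$ be the universal cover of $T$, a real affine space.

\begin{lemma}\label{lem:flow}
There is a function $\sigma:\widetilde T\to\Z$ such that $\sgn H_M(P)-\sigma(M^P)$ is a locally constant function of $M\in T\setminus(\Theta)$ and of the admissible tuple $P$. Here $M^P$ is lifted continuously to $\widetilde T$, and it may lie on $(\Theta)$.
\end{lemma}

\begin{proof}
Suppose that the concatenation $(Q,P)$ is admissible and that $N,N^Q\in T\setminus(\Theta)$. By (\ref{schur}) and Sylvester's law of inertia,
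\begin{equation}
\sgn H_N(Q,P)=\sgn H_N(Q)+\sgn H_{N^Q}(P).
\label{add}
\end{equation}
For admissible $Q$ define
\[
U_Q=\{L\in T:\ L^{\tau Q}\notin(\Theta)\},\qquad \sigma_Q(L)=\sgn H_{L^{\tau Q}}(Q)\quad(L\in U_Q).
\]
For fixed $L$, the map $Q\mapsto L^{\tau Q}$ from $\Rs^g$ to $T$ is real analytic and onto (Appendix A.2). Also $T\not\subset(\Theta)$ by Lemma \ref{lem:line}. So $L\in U_Q$ for all $Q$ in a dense open subset of $\Rs^g$.

Fix $(M_0,P_0)$. Take a general $Q$, so that $(Q,P_0)$ is admissible and $M_0,M_0^{P_0}\in U_Q$. For $(M,P)$ near $(M_0,P_0)$ put $N=M^{\tau Q}$. Applying (\ref{add}) in both orders gives
\[
\sgn H_N(Q)+\sgn H_M(P)=\sgn H_N(P)+\sigma_Q(M^P).
\]
The matrices $H_N(Q)$ and $H_N(P)$ are invertible by (\ref{ker}) and vary continuously. Hence $\sgn H_M(P)-\sigma_Q(M^P)$ is constant near $(M_0,P_0)$.

Keeping $P$ fixed, we see that $\sigma_P-\sigma_Q$ is constant near any given point of $U_P$, for general $Q$. One such $Q$ serves for two tuples $P,P'$ at once, so $\sigma_P-\sigma_{P'}$ is locally constant on $U_P\cap U_{P'}$. The open sets $U_P$ cover $T$, and $\widetilde T$ is simply connected. Therefore there is a function $\sigma$ on $\widetilde T$ for which all the differences $\sigma-\sigma_P$ are locally constant. It has the required property.
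\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
By (\ref{ker}), $\sigma$ is locally constant outside $(\Theta)$. For a period $\gamma$ of $T$, the difference $\sigma(\z+\gamma)-\sigma(\z)$ is locally constant on all of $\widetilde T$, hence equal to a constant $c(\gamma)$. The homomorphism $c$ extends to a real linear form on the tangent space of $T$. Fix $\z_0\in\widetilde T$ and put
\[
\chi(\z)=\sigma(\z)-c(\z-\z_0).
\]
This function descends to $T$ and is continuous outside $(\Theta)$.

\emph{The identity (\ref{sign}).} Fix $L\notin(\Theta)$ and put
\[
F(P)=\sgn H_L(P)-\chi(L^P)+\chi(L).
\]
By Lemma \ref{lem:flow}, $F(P)$ is locally equal to a constant plus $\sum_j c(\int_{\tau p_j}^{p_j})$. Each term of this sum is a harmonic function of $p_j$.

First let $r=1$, and let $p$ tend to a real point, at which $\zeta$ is a real parameter increasing along $\Gamma$. Then $L^p\to L$, so $\chi(L^p)\to\chi(L)$. The pole of the kernel gives $H_L(p)\sim C/(2\im\zeta(p))$ with $C>0$. Thus $F$ is harmonic on $\Rs\setminus\Gamma$ and has the boundary values of $h$. By the maximum principle, $F=h$.

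For any $r$ it follows that $F(P)-\sum_jh(p_j)$ is locally constant. Move the points $p_j$, through admissible tuples, towards $r$ distinct real points. Then $L^P\to L$. The diagonal entries of $H_L(P)$ tend to $\pm\infty$ according to the bank, and the other entries stay bounded. So the locally constant function tends to zero, which proves (\ref{sign}).

\emph{The degeneration.} Take $r=1$ and $k(p)=\ii y$ with $y\to+0$. Then $\int_{\tau p}^p=2y\,\ii\V_a+O(y^2)$. Since $\sigma$ is constant near $L$, (\ref{sign}) becomes
\[
1=h(p)-2y\,c(\ii\V_a)+O(y^2).
\]
By (\ref{nu}), this means that $c(\ii\V_a)=-2\nu$.

Next we find the jumps of $\sigma$ along a line. Let $L\in T\cap(\Theta)$ have multiplicity $m$. Choose $Q$ with $M=L^{\tau Q}\notin(\Theta)$. For real $x$ and $t$ we have $G^\dagger=G^{-1}$, so $M_{x,0}$ inherits $\dagger$ from $M$. If we normalize $ee^\dagger=\ud k$ at $a$, then $\Psi^*=\Psi^\dagger$. For small $x$, the number $\sigma(L_{x,0})$ differs by a constant from the signature of $H(x)=H_{M_{x,0}}(Q)$. In frames $e_j$ independent of $x$, formula (\ref{GO}) gives
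\[
\partial_xH_{jl}=-v_j\bar v_l,\qquad\text{where }\Psi(q_j)=v_je_j .
\]
Hence the ordered eigenvalues of $H(x)$ are non-increasing. By (\ref{ker}) and Lemma \ref{lem:line}, exactly $m$ of them vanish at $x=0$, and none vanishes for small $x\ne0$. So $\sigma$ drops by $m$ on reaching $L$, and by $m$ again on leaving it. Summing these jumps and using $c(\ii\V_a)=-2\nu$, we obtain (\ref{count}).

\emph{The oscillation.} Let $L,L'\in T\setminus(\Theta)$. By the surjectivity used in Lemma \ref{lem:flow}, $L'$ is a limit of bundles $L^P$ with $P$ an admissible $g$-tuple. Since $|\sgn H_L(P)|\le g$ and $|h|\le1$, (\ref{sign}) gives $|\chi(L')-\chi(L)|\le2g$. At a point of $(\Theta)$, the value of $\chi$ is the mean of its two limits along the line of direction $\ii\V_a$, as we have just seen. So the bound holds on all of $T$.
\end{proof}

\subsection{Real zeros of the theta function}

We call $T$ \emph{definite} if $\Rs$ is dividing and $\Gamma$ is the oriented boundary of one of its halves. For a bounded interval $I\subset\R$ put
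\[
N(\z,I)=\sum_{x\in I}m(\z+\ii\V_ax).
\]
A simple zero of $x\mapsto\Theta(\z+\ii\V_ax)$ has weight one in this sum.

\begin{corollary}\label{cor:count}
For every $\z\in T$ and every bounded interval $I$,
\begin{equation}
\big|N(\z,I)-\nu|I|\big|\le g .
\label{disc}
\end{equation}
If $T$ is definite, then $\nu=0$ and $T\cap(\Theta)=\emptyset$. Otherwise $\nu>0$, and $\Theta(\z+\ii\V_ax)$ has a zero in every interval of length greater than $g/\nu$.
\end{corollary}

\begin{proof}
If the end points of $I$ are not zeros, (\ref{disc}) follows from (\ref{count}). The zeros are discrete, so the general case follows by moving the end points slightly.

Consider the component of $\Rs\setminus\Gamma$ adjacent to the left bank at $a$. The function $h$ is constant there exactly when $T$ is definite, and then $\nu=0$. Otherwise $h<1$ there, and Hopf's boundary lemma gives $\nu>0$.

Suppose that $\nu=0$ and $\z\in T\cap(\Theta)$. Choose $x_1<0$ with $\z_1=\z+\ii\V_ax_1\notin(\Theta)$. By (\ref{count}), $\chi(\z+\ii\V_ax)\le\chi(\z_1)-2$ for all $x>0$. But a linear flow on a torus returns arbitrarily close to $\z_1$, where $\chi$ is continuous. This is a contradiction.
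\end{proof}

In the homology basis of Appendix A.1, Vinnikov's theorem states that a Hermitian torus misses $(\Theta)$ if and only if $\Rs$ is dividing and the torus is the image of $\R^g$; see \cite{Vin} and \cite[Proposition A.3]{Ka}. So this is the only definite torus. We use this fact only to compare our statements with those of \cite{Ka}.

\begin{remark}
The constant $g$ in (\ref{disc}) cannot be lowered. Let $\Rs$ be the double of the upper half of the $k$-plane with $g$ discs of radius $\varepsilon$ and fixed centres $c_j$ removed. Let $a$ be the origin, and take the circles as $\mathcal A$-cycles. The matrix $\B$ is real. As $\varepsilon\to0$, the surface tends to a rational nodal curve: $\B_{jj}\to-\infty$, the other entries have finite limits $b_{jl}$, and the components of $\ii\V_a$ have real limits $v_j$ with $|v_j|=2\im c_j/|c_j|^2$ (see \cite[Chapter IIIb, \S5]{Mum}). For real $\beta_j$, the point $z_j=-\frac12\B_{jj}+\ii\pi+\beta_j$ is Hermitian, and the real function $\Theta(\z+\ii\V_ax)$ tends to
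\[
\sum_{\mathbf m\in\{0,1\}^g}(-1)^{\sum m_j}\exp\Big\{\sum_{j<l}b_{jl}m_jm_l+\sum_jm_j(\beta_j+v_jx)\Big\}.
\]
If the numbers $-\beta_j/v_j$ are far apart, one term dominates between any two consecutive ones and beyond the extreme ones, and these terms alternate in sign. So $N(\z,I)\ge g$ on a fixed interval $I$ for all small $\varepsilon$. On the other hand the harmonic measure of the discs tends to zero, so $\nu\to0$.
\end{remark}

\section{Singularities of solutions of the Davey-Stewartson equations}

\subsection{The solutions}

We take the solutions of (\ref{DS}) from \cite[Theorems 3.1--3.3]{Ka}. They depend on a real surface $(\Rs,\tau)$, on distinct points $a,b$ with local parameters $k_a,k_b$, and on a vector $\dd$. We absorb the constants $\kappa_1,\kappa_2$ of \cite{Ka} into the local parameters. With
\[
\z=\ii\big(\V_a\,\xi-\V_b\,\eta+(\W_a-\W_b)\tfrac t2\big)-\dd,
\]
the function $\psi$ is $\Theta(\z+\int_a^b)/\Theta(\z)$ times the exponential of an affine function, and
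\begin{align}
\phi&=\tfrac12(\partial_\xi^2+\partial_\eta^2)\ln\Theta(\z)+\mathrm{const},\label{phi}\\
\rho\,|\psi|^2&=\frac{S_{\z}(a,b)\,S_{\z}(b,a)}{\ud k_a\,\ud k_b}=-\partial_\xi\partial_\eta\ln\Theta(\z)+\mathrm{const}.\label{mod}
\end{align}
The point $\z$ moves on a real torus $T$. If $T$ misses $(\Theta)$, then $\psi$ and $\phi$ are smooth. They are then also bounded, because (\ref{phi}) and (\ref{mod}) are continuous functions on $T$. In the other direction, a zero of the denominator is never harmless.

\begin{lemma}\label{lem:sing}
At fixed $t$, the function $|\psi|+|\phi|$ is unbounded near every zero of $\Theta(\z)$ in the real plane of the space variables.
\end{lemma}

\begin{proof}
Let $\Pi(\xi,\eta)$ be the lowest homogeneous part of the Taylor series of $\Theta(\z)$ at the zero. It exists by Lemma \ref{lem:line} and has positive degree. If (\ref{phi}) and (\ref{mod}) were bounded, rescaling at the zero would give $(\partial_\xi\pm\partial_\eta)^2\ln\Pi=0$ on the real plane, hence on $\C^2$. A polynomial whose logarithm is affine along a line is constant on that line. So $\Pi$ would be constant in two independent directions, which is impossible.
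\end{proof}

\subsection{The DS1$^\rho$ equation}

Here $a,b,k_a,k_b$ are real and $T$ is Hermitian. Define $\Gamma$ and $\nu$ using $a$ and $k_a$.

\begin{theorem}\label{thm:DS1}
We have $\rho=-1$ if $\ud k_b$ is positive on $\Gamma$, and $\rho=1$ otherwise. If $T$ is definite, the solution is smooth and bounded. Otherwise $\nu>0$, and for all real $\eta$ and $t$ the number of its singularities in any interval $I$ of the $\xi$-axis, counted with the weights $m$, differs from $\nu|I|$ by at most $g$.
\end{theorem}

\begin{proof}
For the bundle $L_{\z}$, the middle expression in (\ref{mod}) equals $-(\Psi\Psi^\dagger/\ud k_b)(b)$. This gives the sign. The rest follows from Corollary \ref{cor:count} and Lemma \ref{lem:sing}.
\end{proof}

\subsection{The DS2$^\rho$ equation}

Here $b=\tau a$, $k_b=k_a^\dagger$ and $\eta=\bar\xi$. The torus $T$ consists of \emph{invariant} classes, $\overline{\tau^*L}\cong L$. Such a bundle has an antilinear automorphism $s\mapsto\hat s$ covering $\tau$ whose square is $\epsilon=\pm1$. The sign $\epsilon$ depends only on $T$, and it is $1$ if $\tau$ has a fixed point (Appendix A.3). An M-curve has a unique torus $T_{\mathrm{odd}}$ of classes with odd degree on every oval. In the notation of \cite{Ka} it corresponds to $\dd\in\ii\R^g$.

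\begin{theorem}\label{thm:DS2}
We have $\rho=\epsilon$. Moreover:
\begin{enumerate}
\item Let $\rho=1$. If $\Rs$ is an M-curve and $T=T_{\mathrm{odd}}$, the solution is smooth and bounded. In every other case, for each $t$ there is a radius $R$ such that every disc of radius $R$ in the $\xi$-plane contains a singularity.
\item Let $\rho=-1$, and let $\Rs$ be non-hyperelliptic of genus $g\ge3$. Then the solution is smooth for all $(\xi,t)\in\C\times\R$, for almost every initial point $-\dd\in T$. In genus $4$ there are tori which carry both smooth and singular solutions.
\end{enumerate}
\end{theorem}

The monotonicity of Section 2 is not available here. In its place we use the positivity of the indices of zeros of generalized analytic functions \cite{Ve}. For $L=L_{\z}\in T$ put
\[
\z(\xi)=\z+\ii(\V_a\xi-\V_b\bar\xi),\qquad \mathcal Z(L)=\{\xi\in\C:\ \Theta(\z(\xi))=0\}.
\]
By Lemma \ref{lem:line}, $\mathcal Z(L)$ has no interior points.

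\begin{lemma}\label{lem:shift}
Let $\epsilon=1$, and suppose that the complement of $\mathcal Z(L)$ contains arbitrarily large discs. Let $p\notin\{a,b\}$ be a non-real point and put $L'=L(p+\tau p-a-b)$. Then $\mathcal Z(L')\subset\mathcal Z(L)$.
\end{lemma}

\begin{proof}
Let $e$ be a frame of $L$ near $a$. Let $L_\xi\cong L_{\z(\xi)}$ be the bundle which equals $L$ away from $a,b$ and has the frames $\exp(-\ii\xi/k_a)\,e$ at $a$ and $\exp(\ii\bar\xi/k_b)\,\hat e$ at $b$. It inherits the map $s\mapsto\hat s$. We call a section real if $\hat s=s$.

Assume that $\xi_0\in\mathcal Z(L')\setminus\mathcal Z(L)$. Then $L_{\xi_0}(p+\tau p)$ has a nonzero real section vanishing at $a$ and $b$. Its principal parts at $p,\tau p$ are nonzero. For $\xi\notin\mathcal Z(L)$ let $s_\xi$ be the unique section of $L_\xi(p+\tau p)$ with these same principal parts. It is real by uniqueness. So its values at $a$ and $b$, in the above frames, are conjugate numbers $w(\xi)$ and $\bar w(\xi)$. We have $w(\xi_0)=0$, and all zeros of $w$ lie in $\mathcal Z(L')$.

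The section $\partial_{\bar\xi}s_\xi$ has no poles at $p$ and $\tau p$. It lies in the one-dimensional space $H^0(L_\xi(b))$ and has leading coefficient $\ii\bar w$ at $b$. Evaluating it at $a$ gives
\[
\partial_{\bar\xi}w=U\,\bar w,
\]
with $U$ real analytic outside $\mathcal Z(L)$. The function $w$ vanishes on no open set. At a zero $\xi_1$, the lowest homogeneous part of its Taylor series is annihilated by $\partial_{\bar\xi}$, so it is a multiple of a power of $\xi-\xi_1$. Hence all zeros of $w$ are isolated and have positive index.

We now show that $w$ is quasi-periodic up to a nonvanishing factor. Use the homology basis of Appendix A.1. Let $\Omega_\xi$ be the normalized differential with principal parts $\ud(-\ii\xi/k_a)$ and $\ud(\ii\bar\xi/k_b)$. As in (\ref{dress}), the kernel of $L_\xi$ is $S_{\z(\xi)}(q,q')\exp\int_{q'}^q\Omega_\xi$. The $\mathcal B$-periods of $\Omega_\xi$ form the vector $\z(\xi)-\z\in\ii\R^g$, and $\Omega_\xi^\dagger=\Omega_\xi$. For a path $\gamma$ from $p$ to $\tau p$, the real number $2\re\int_\gamma\Omega_\xi=\int_{\gamma+\tau\gamma}\Omega_\xi$ is a period, hence zero. Since $s_\xi$ is a combination with constant coefficients of the kernels with poles at $p$ and $\tau p$, we obtain
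\[
w(\xi)=\frac{\exp\ell(\xi)}{\Theta(\z(\xi))}\,\Phi(\xi),\qquad
\Phi(\xi)=C_1\,\Theta\Big(\z(\xi)+\int_p^a\Big)+C_2\,\mathrm e^{\ii\alpha(\xi)}\,\Theta\Big(\z(\xi)+\int_{\tau p}^a\Big).
\]
Here $\ell$ and $\alpha$ are $\R$-linear and $\alpha$ is real valued. Thus $\Phi$ is the restriction of a real analytic function on $(\R/2\pi\Z)^{g+1}$ to a linear image of the plane.

The zero $\xi_0$ of $\Phi$ has nonzero index, so it persists under uniformly small perturbations. By almost periodicity, every disc of some fixed radius contains a zero of $\Phi$. Now take a large square of side $R$ outside $\mathcal Z(L)$, with sides parallel to the axes and no zero of $\Phi$ on its boundary. All indices inside are positive. So the winding number of $\Phi$ along the boundary is at least $c_0R^2$, with $c_0>0$ independent of the square.

On the other hand, the fibres of a compact semianalytic set under a projection have a uniformly bounded number of connected components \cite[Theorem 3.14]{BM}. The restrictions of $\re\Phi$ to horizontal and vertical unit segments belong to real analytic families parametrized by a compact torus. So their zero sets have a bounded number of components. Hence $\arg\Phi$ changes by a bounded amount along each such segment on which $\Phi\ne0$, and the winding number is $O(R)$. This is a contradiction for large $R$.
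\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DS2}]
Take a frame $e_a$ of $L$ at $a$, and put $e_b=\hat e_a$, $e_a^*=\ud k_a/e_a$, $e_b^*=\ud k_b/e_b$. Then $\hat e_b=\epsilon e_a$, and the induced map on $L^*$ sends $e_a^*$ to $e_b^*$. The kernel is invariant under these maps, by uniqueness. So if $S_L(b,a)=\mu\,e_b\otimes e_a^*$, then $S_L(a,b)=\epsilon\bar\mu\,e_a\otimes e_b^*$. By (\ref{mod}), $\rho=\epsilon$.

1. By Proposition \ref{prop:odd}, it suffices to show that $T\cap(\Theta)=\emptyset$ whenever, at some time, there are arbitrarily large discs without singularities. Let $L\in T$ correspond to that time and to $\xi=0$. By Lemma \ref{lem:sing}, $L$ satisfies the hypothesis of Lemma \ref{lem:shift}. Then so does $L'$, and the lemma can be iterated.

The sums of $g$ classes of the form $p+\tau p-a-b$ fill a set with nonempty interior in the group $J^+$ of translations of $T$. Indeed, the Abel map $\Rs^g\to J$ is a local isomorphism at a general point, and $1+\tau$ maps $J$ onto $J^+$. A subsemigroup of a torus with nonempty interior is the whole torus. Hence $\mathcal Z(M)\subset\mathcal Z(L)$ for every $M\in T$. Choose $\xi\notin\mathcal Z(L)$. Then $M_\xi\notin(\Theta)$ for all $M\in T$, that is, $T\cap(\Theta)=\emptyset$.

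2. For $L\in T$, the space $H^0(L)$ has an antilinear map of square $-1$, so its dimension is even. Hence $T\cap(\Theta)$ lies in the singular locus of $(\Theta)$. On a non-hyperelliptic surface this locus is empty for $g=3$ and has dimension $g-4$ for $g\ge4$ \cite[Chapter VI]{ACGH}. Since $T$ is totally real, $T\cap(\Theta)$ has real dimension at most $g-4$. Its translates by the three-parameter flow form a set of dimension at most $g-1$, which has measure zero in $T$.

For the example, let $\tau$ act on $\C\mathbb P^1\times\C\mathbb P^1$ by $\zeta\mapsto-1/\bar\zeta$ in each factor. The bundles $\mathcal O(1,0)$ and $\mathcal O(0,1)$ have $\epsilon=-1$, so $\mathcal O(3,3)$ has $\epsilon=1$. A general real section of it defines a smooth non-hyperelliptic real curve of genus $4$. The restriction of $\mathcal O(1,0)$ has degree $3=g-1$, has $\epsilon=-1$, and lies on $(\Theta)$. Taken as initial point it gives a singular solution, while almost every point of its torus gives a smooth one.
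\end{proof}

\begin{remark}
Malanyuk's criterion for DS2$^-$, as quoted in \cite[Remark 3.2]{Ka}, excludes surfaces with a pseudo-real function of degree $g-1$. The example has such a function, so the criterion must be read as a statement about all $\dd$ at once. We do not treat hyperelliptic surfaces in part 2, and we do not claim that the radius in part 1 is uniform in $t$.
\end{remark}

\section{Solutions of the multi-component NLS equation}

\subsection{The complexified system}

Let $\Rs$ be any compact surface of genus $g>0$, and let $f$ be a meromorphic function of degree $n+1$ with simple zeros $a_1,\dots,a_{n+1}$. In the notation of \cite{Ka} we have subtracted $z_a$ from $f$. Put $a=a_{n+1}$, $k=f$ and $L=L_{-\dd}$, where $\dd\in\C^g$ is arbitrary. For $j\le n$ choose a frame $e_j$ of $L$ at $a_j$, put $e_j^*=\ud f/e_j$, and define
\[
\Psi(a_j)=\psi_j\,e_j,\qquad \Psi^*(a_j)=\psi_j^*\,e_j^* .
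\]
By (\ref{diag}), the residue theorem for $\Psi\Psi^*/f$ gives
\begin{equation}
u=\sum_{j=1}^n\psi_j\psi_j^* .
\label{trace}
\end{equation}
So (\ref{schr}) becomes the complexified n-NLS system. It reduces to (\ref{nNLS}) when
\begin{equation}
\psi_j^*=s_j\,\bar\psi_j,\qquad j=1,\dots,n.
\label{real}
\end{equation}
By (\ref{dress}), with $\z=\ii\V_ax+\ii\W_at-\dd$,
\begin{equation}
\psi_j=A_j\frac{\Theta(\z+\int_a^{a_j})}{\Theta(\z)}\,\mathrm e^{\ii(-E_jx+F_jt)},\qquad
\psi_j\psi_j^*=-\frac{S_{\z}(a_j,a)\,S_{\z}(a,a_j)}{\ud f(a_j)\,\ud f(a)} .
\label{sol}
\end{equation}
These are the solutions of \cite[Theorem 4.1]{Ka}. The constants $A_j\neq0$ correspond to the choice of the frames $e_j$. The number $E_j$ is the value at $a_j$ of the primitive $k^{-1}+O(k)$ of $\Omega_1$, which is Kalla's $K_1(a,a_j)$. The number $F_j$ is then fixed by the equation.

\subsection{Reality and smoothness}

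\begin{theorem}\label{thm:NLS}
Let $(\Rs,f,\dd)$ be arbitrary data as above, and let $s\in\{\pm1\}^n$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some choice of the $A_j$, (\ref{real}) holds on some open real $x$-interval at one real time.
\item[(ii)] For some choice of the $A_j$, (\ref{real}) holds for all real $x,t$ with $\Theta(\z)\ne0$.
\item[(iii)] There is an anti-holomorphic involution $\tau$ which fixes $a_1,\dots,a_{n+1}$, such that $f^\dagger=f$, the bundle $L$ is Hermitian, and $s_j$ is the sign of $\ud f$ on $\Gamma$ at $a_j$.
\end{enumerate}
Assume these conditions, and let $T$ be the torus containing $L$. If $T$ is definite, the solution is smooth and bounded on $\R^2$. Otherwise $\nu>0$, and at every time the number of its poles in any interval $I$, counted with the weights $m$, differs from $\nu|I|$ by at most $g$.
\end{theorem}

\begin{proof}
Suppose first that $\tau$ is as in (iii), with no condition on the signs. Normalize $\dagger$ by $ee^\dagger=\ud f$ at $a$. For real $x,t$ we have $\Psi^*=\Psi^\dagger$, hence
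\begin{equation}
\psi_j^*=\frac{e_je_j^\dagger}{\ud f}(a_j)\;\bar\psi_j .
\label{signs}
\end{equation}
Rescaling $e_j$ multiplies the real factor in (\ref{signs}) by an arbitrary positive number. Thus (iii) implies (ii), and (ii) implies (i).

Assume (i). We recover $\tau$ from the expansion at $a$, following the usual reconstruction of a spectral curve \cite{Kr}. Shrink the interval so that $L_{x,t}\notin(\Theta)$ on it. Let $D=a_1+\dots+a_{n+1}$. The sections
\[
\Psi_j=S(\cdot,a_j)/e_j^*\quad(j\le n),\qquad \Psi_{n+1}=\Psi
\]
form a basis of $H^0(L_{x,t}(D))$. Every fibre of $f$ is linearly equivalent to $D$, and $h^0(L_{x,t})=0$. So restriction of this space to any fibre is injective, hence bijective. It follows that the $\Psi_j$ have no common zero as sections of $L_{x,t}(D)$, and that they separate the points of a general fibre. Therefore $f$ and the functions $Y_j=\Psi_j/\Psi$ generate the function field of $\Rs$.

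By (\ref{GO}) and by comparing poles,
\[
\partial_x\Psi_j=\ii\psi_j^*\Psi\quad (j\le n),\qquad \partial_x\Psi+\frac{\ii}{f}\Psi=\ii\sum_{l=1}^n\psi_l\Psi_l .
\]
This gives the first of the relations
\[
Y_j=f\Big(-\psi_j^*-\ii\,\partial_xY_j+Y_j\sum_l\psi_lY_l\Big),\qquad
Y_j^*=f\Big(-\psi_j+\ii\,\partial_xY_j^*+Y_j^*\sum_l\psi_l^*Y_l^*\Big).
\]
The second is the same relation for the functions $Y_j^*$ built from the dual bundle, for which the flow is reversed. These relations determine recursively the Taylor coefficients of $Y_j$ and $Y_j^*$ at $a$ in the parameter $f$. By (\ref{real}), the coefficients of $s_jY_j^*$ are the complex conjugates of those of $Y_j$.

Fix $x$. Conjugation of Laurent coefficients at $a$ fixes $f$ and sends $Y_j$ to $s_jY_j^*$. So it is an antilinear involution of the function field, and it preserves the valuation at $a$. It defines $\tau$ with $\tau a=a$, $f^\dagger=f$ and $Y_j^\dagger=s_jY_j^*$. In particular $\tau D=D$. Each of the maps $[Y_1:\dots:Y_n:1]$ and $[Y_1^*:\dots:Y_n^*:1]$ sends $a_j$ to the $j$-th coordinate point of $\C\mathbb P^n$. Hence $\tau a_j=a_j$. The pull-backs of $\mathcal O(1)$ under these maps are $L_{x,t}(D)$ and $(L_{x,t})^*(D)$. Hence $L_{x,t}$ is Hermitian, and so is $L$. Finally, $\psi_j$ vanishes on no interval, by Lemma \ref{lem:line}. So (\ref{signs}) determines $s_j$, and (iii) holds.

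If $T$ is definite, it misses $(\Theta)$, and by (\ref{sol}) each $|\psi_j|^2$ is a continuous function on $T$. In general, at each real zero of $x\mapsto\Theta(\z)$ the potential (\ref{lin}) has a double pole, where it tends to $-\infty$. By (\ref{trace}), some $\psi_j$ has a pole there. So the poles of the solution are exactly these zeros, and Corollary \ref{cor:count} applies.
\end{proof}

In the smooth case, let $\Rs^+$ be the half of $\Rs$ bounded by $\Gamma$. By (iii), the number of signs $s_j=1$ is one less than the number of sheets of $\Rs^+$ over the upper half of the $f$-plane.

\subsection{Amplitude of solutions of n-NLS$^+$}

\begin{theorem}\label{thm:amp}
Suppose that (\ref{sol}) satisfies (\ref{real}) with $s=(1,\dots,1)$. Then the solution is smooth, and for all real $x,t$
\begin{equation}
\Big(\sum_{j=1}^n|\psi_j|^2\Big)^{1/2}\le\beta:=\sum_{\im b>0}\Big(1-\frac1{n_b}\Big)\frac{\im b}{|b|^2}.
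\label{amp}
\end{equation}
The sum is over the critical values $b$ of $f$ in the upper half-plane, and $n_b$ is the largest ramification index above $b$.
\end{theorem}

In the spectral parameter $\lambda=-1/(2f)$, and for simple branch points, $\beta=\sum\im\lambda_b$. For $n=1$ the bound is attained \cite{BT,Wr}. We do not claim that it is attained on a given covering when $n\ge2$. The proof applies the maximum principle to the matrix of Szeg\H{o} kernels between two fibres, which Korotkin \cite{Ko} used to solve Riemann-Hilbert problems.

\begin{proof}
Since $u\ge0$ cannot tend to $-\infty$, the solution is smooth. Fix $x,t$ and rename $L_{x,t}$ as $L$. By Theorem \ref{thm:NLS}, the map $f:\Gamma\to\R\mathbb P^1$ has degree $n+1$. So every fibre over $\R\mathbb P^1$ consists of $n+1$ distinct real points, at which $f$ preserves orientation.

The bundle $L^2\otimes K^{-1}$ has degree zero. It therefore has a flat Hermitian metric, unique up to a constant. This metric assigns a length element $|s|^2$ to each local section $s$ of $L$, and for every local parameter $\zeta$ there is a local holomorphic frame with $|e|^2=|\ud\zeta|$. Give $L^*$ the dual metric. By uniqueness, $\dagger$ multiplies norms by a constant, and we scale the metric so that this constant is $1$. Then $|s|^2=ss^\dagger$ along $\Gamma$.

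Choose frames $e_j$ near $a_j$, $1\le j\le n+1$, with $|e_j|^2=|\ud f|$. This changes the $\psi_j$ only by phases. Define a matrix $C$ by
\[
f\,\Psi_l=\big(\delta_{jl}+C_{jl}f+O(f^2)\big)\,e_j\qquad\text{near }a_j .
\]
Then $C_{j,n+1}=\psi_j$ for $j\le n$, so it suffices to bound the operator norm of $C$ by $\beta$.

For a unit vector $v\in\C^{n+1}$ put $s=\sum_lv_l\Psi_l$ and
\[
\Lambda(w)=|w|^2\sum_{f(p)=w}\frac{|s(p)|^2}{|\ud f(p)|}.
\]
Away from the critical values, and also at $0$ and $\infty$, this is locally a sum of squared moduli of holomorphic functions. So $\ln\Lambda$ is subharmonic there. The trace of $ss^\dagger$ under $f$ is a rational differential whose only pole is a double pole at $0$ with leading coefficient $1$. It therefore equals $\ud w/w^2$, and $\Lambda=1$ on $\R\mathbb P^1$. Since $\Lambda(w)=\|v+wCv\|^2+O(|w|^2)$ and $v$ is arbitrary, the matrix $\ii C$ is Hermitian.

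Near a critical value $b$ we have $\Lambda=O(|w-b|^{-1+1/n_b})$. The maximum principle in the upper half-plane gives
\[
\ln\Lambda(w)+\sum_{\im b>0}\Big(1-\frac1{n_b}\Big)\ln\Big|\frac{w-b}{w-\bar b}\Big|\le0 .
\]
At $w=\ii y$ the left side is $2y\,(\bar v^{\,T}\ii Cv-\beta)+O(y^2)$. So all eigenvalues of $\ii C$ are at most $\beta$. The same argument applies to $L^*$, whose kernel is $-S_L(q,p)$, and this replaces $C$ by $-C^{T}$. So all eigenvalues of $\ii C$ are also at least $-\beta$.
\end{proof}

\subsection{Solutions of KP1}

For a real point $a$, a real local parameter and a Hermitian initial point, the three flows in Krichever's solution of the KP1 equation (see \cite{Kr} and \cite[Section 4.6]{Ka}) are tangent to a Hermitian torus $T$. The $x$-flow has direction $\ii\V_a$. So Corollary \ref{cor:count} applies for all values of the other two variables. Such a solution is either smooth and bounded on $\R^3$, or it has $\nu|I|$ weighted poles, up to an error of at most $g$, on every segment $I$ parallel to the $x$-axis, with $\nu>0$.

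\appendix

\section{Line bundles on real Riemann surfaces}

The facts below are standard; see \cite{GH,Vin}.

\subsection{Real tori}

The map $L\mapsto\overline{\tau^*L}$ sends the class of a divisor $D$ to that of $\tau D$. On the Jacobian $J$ it is an anti-holomorphic involution. The images $J^\pm$ of $1\pm\tau$ are totally real $g$-dimensional tori, and they are the identity components of the kernels of $1\mp\tau$. So the Hermitian classes form finitely many cosets of $J^-$, and the invariant classes form finitely many cosets of $J^+$.

There is a homology basis \cite{Vin}, used throughout \cite{Ka}, for which
\[
\tau\mathcal A_j=\mathcal A_j,\qquad \omega_j^\dagger=-\omega_j,\qquad
\overline{\Theta(\z)}=\mathrm{const}\cdot\Theta(\bar{\z}-\ii\pi\operatorname{diag}\mathbb H),
\]
with an integer matrix $\mathbb H$. In this basis the map $L\mapsto\overline{\tau^*L}$ has linear part $\z\mapsto-\bar{\z}$. It preserves $(\Theta)$, and no nonzero translation does. Hence it is $\z\mapsto-\bar{\z}+\ii\pi\operatorname{diag}\mathbb H$. The Hermitian and the invariant classes are thus the sets $S_1$ and $S_2$ of \cite[Appendix A.3]{Ka}, with tangent spaces $\R^g$ and $\ii\R^g$.

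For real $a$ and $k$, all Taylor coefficients of $\omega/\ud k$ are purely imaginary. For $b=\tau a$ and $k_b=k_a^\dagger$ we have $\overline{\V}_a=-\V_b$ and $\overline{\W}_a=-\W_b$. So all the flows used above stay on their tori.

\subsection{Hermitian bundles}

An isomorphism $\overline{\tau^*L}\cong L^*$ gives an antilinear map $\dagger$. The pairings $s_1s_2^\dagger$ and $(s_2s_1^\dagger)^\dagger$ differ by a constant factor of modulus one. Multiplying $\dagger$ by a phase makes them equal, and $\dagger$ is then unique up to a nonzero real factor.

Apply $\dagger$ and its inverse to the two factors of $S_L(\tau q,\tau p)$. The result is a section of $L\boxtimes L^*$ in $(p,q)$ whose only pole is on the diagonal, with residue $-1$. It therefore equals $-S_L(p,q)$. This says that $H_L(P)$ is Hermitian.

By Jacobi inversion, every point of $J$ is the class of $P-ga$ for some $P\in\Rs^g$. Since $\tau a=a$, the map $P\mapsto L(\tau P-P)$ sends $\Rs^g$ onto $T$. It is a submersion at a general tuple $P_0$. So the bundles near a given $L\in T$ can be written as $(L^{\tau P_0})^P$, with $P$ near $P_0$ varying continuously. They all inherit $\dagger$ from the fixed bundle $L^{\tau P_0}$. Hence $\Gamma$ is constant on $T$. We may take $L^{\tau P_0}\notin(\Theta)$, with $P_0$ and $\tau P_0$ avoiding any given finite set. Then (\ref{schur}) shows that the matrices $H$ depend continuously on the bundle and on the points.

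\subsection{Invariant bundles}

An isomorphism $\overline{\tau^*L}\cong L$ gives an antilinear map $s\mapsto\hat s$. Its square is a nonzero real constant, which we normalize to $\epsilon=\pm1$. Elements of $J^+$ are represented by divisors $D+\tau D$, so $\epsilon$ is constant on each torus. If $\tau$ has a fixed point, then $\epsilon=1$, because an antilinear automorphism of a complex line has positive square.

\begin{proposition}[cf.\ \cite{DN,GH}]\label{prop:odd}
A torus $T$ of invariant classes of degree $g-1$ with $\epsilon=1$ misses $(\Theta)$ if and only if $\Rs$ is an M-curve and the classes in $T$ have odd degree on every oval. On an M-curve there is exactly one such torus.
\end{proposition}

\begin{proof}
A bundle in $T$ has a nonzero meromorphic section with $\hat s=s$. Its divisor $D$ is invariant. The parity of $D$ on an oval does not depend on $s$, since a real function has an even number of zeros and poles on an oval. It does not change when we add $D'+\tau D'$, so it is constant on $T$. Let $o$ be the number of odd ovals.

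We deform $D$ through invariant divisors, which keeps its class in $T$. Two points on the same oval can be brought together, and then they cancel or leave the oval as a conjugate pair. Every conjugate pair can be moved to a fixed pair $p+\tau p$. In this way $D$ becomes
\[
q_1+\dots+q_o+j\,(p+\tau p),\qquad o+2j=g-1,
\]
with one prescribed point $q_l$ on each odd oval. By Harnack's inequality, $o\le g+1$. If $o<g+1$, then $j\ge0$, the divisor is effective, and $T$ meets $(\Theta)$.

If $o=g+1$, then $\Rs$ is an M-curve, and the displayed divisor shows that the torus exists and is unique. A class of this torus on $(\Theta)$ would have a nonzero holomorphic section with $\hat s=s$. That section would vanish on each of the $g+1$ ovals, which is impossible in degree $g-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

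\bibitem{APS} M.~F.~Atiyah, V.~K.~Patodi, I.~M.~Singer, Spectral asymmetry and Riemannian geometry III, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{79} (1976).

\bibitem{BT} M.~Bertola, A.~Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.} \textbf{354} (2017); arXiv:1601.00875.

\bibitem{BM} E.~Bierstone, P.~Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} \textbf{67} (1988).

\bibitem{DN} B.~A.~Dubrovin, S.~M.~Natanzon, Real theta-function solutions of the Kadomtsev-Petviashvili equation, \emph{Math. USSR Izv.} \textbf{32} (1989), 269--288.

\bibitem{EEI} J.~N.~Elgin, V.~Z.~Enolskii, A.~R.~Its, Effective integration of the nonlinear vector Schr\"odinger equation, \emph{Physica D} \textbf{225} (2007); arXiv:math-ph/0501072.

\bibitem{Fay} J.~D.~Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

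\bibitem{GN1} P.~G.~Grinevich, S.~P.~Novikov, Singular finite-gap operators and indefinite metric, arXiv:0903.3976.

\bibitem{GN2} P.~G.~Grinevich, S.~P.~Novikov, Singular soliton operators and indefinite metrics, arXiv:1103.2505.

\bibitem{GN3} P.~G.~Grinevich, S.~P.~Novikov, Spectral meromorphic operators and nonlinear systems, arXiv:1409.6349.

\bibitem{GOr} P.~G.~Grinevich, A.~Yu.~Orlov, Virasoro action on Riemann surfaces, Grassmannians, $\det\bar\partial_j$ and Segal-Wilson $\tau$-function, in \emph{Problems of Modern Quantum Field Theory}, Springer, 1989.

\bibitem{GH} B.~Gross, J.~Harris, Real algebraic curves, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{14} (1981).

\bibitem{Ka} C.~Kalla, New degeneration of Fay's identity and its application to integrable systems, arXiv:1104.2568.

\bibitem{KP} C.~Klein, J.~Pillet, Higher order degenerations of Fay's identities and applications to integrable equations, arXiv:2301.05924.

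\bibitem{Ko} D.~Korotkin, Solution of matrix Riemann-Hilbert problems with quasi-permutation monodromy matrices, \emph{Math. Ann.} \textbf{329} (2004).

\bibitem{Kr} I.~M.~Krichever, Methods of algebraic geometry in the theory of non-linear equations, \emph{Russian Math. Surveys} \textbf{32} (1977), 185--213.

\bibitem{Mal} T.~M.~Malanyuk, Finite-gap solutions of the Davey-Stewartson equations, \emph{J. Nonlinear Sci.} \textbf{4} (1994).

\bibitem{Mum} D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{SW} G.~Segal, G.~Wilson, Loop groups and equations of KdV type, \emph{Publ. Math. IH\'ES} \textbf{61} (1985).

\bibitem{SV} E.~Shamovich, V.~Vinnikov, How to count zeroes of polynomials on quadrature domains using the Bezout matrix, arXiv:1805.03628.

\bibitem{Ta} K.~Takasaki, Differential Fay identities and auxiliary linear problem of integrable hierarchies, arXiv:0710.5356.

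\bibitem{Ve} I.~N.~Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\bibitem{Vin} V.~Vinnikov, Self-adjoint determinantal representations of real plane curves, \emph{Math. Ann.} \textbf{296} (1993).

\bibitem{Wr} O.~C.~Wright, Sharp upper bound for amplitudes of hyperelliptic solutions of the focusing nonlinear Schr\"odinger equation, \emph{Nonlinearity} \textbf{32} (2019).

\end{thebibliography}

\end{document}
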